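\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\eps}{\varepsilon}
\title{Online Proportional Allocation up to a Constant Number of Items}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider indivisible items that arrive one at a time and must be assigned at once to one of $n$ agents with additive valuations. No information about future items is available. Deterministic algorithms face strong impossibility results in this model. For goods and an oblivious adversary, the best known randomized guarantees are $\Omega(1/\log\log n)$-PROP1 and $(1-\eps)$-PROP$k$ with $k=O_\eps(\log\log n)$ (Cohen, Teh, and Wooldridge, 2026).

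We show that the loss need not grow with $n$. Our main algorithm handles goods, chores and their mixtures. For up to $\exp(n^{1/11})$ items, with high probability, every agent's value differs from her proportional share by at most an absolute constant times her largest item. There is no multiplicative loss, and the bound is optimal up to the constant even offline. For goods it yields exact PROP$k$ for an absolute constant $k$.

Exact PROP1 cannot be achieved with high probability, but it can be approached. For any number of items, a second algorithm is, with high probability, $(1-o(1))$-PROP1 for goods and $(1+o(1))$-PROP1 for chores as $n\to\infty$. The latter implies $(2+o(1))$-MMS, and we show that the constant $2$ is optimal.
\end{abstract}

\section{Introduction}

This paper concerns the fair division of a set $M$ of $m$ indivisible items among $n$ agents. Agent $i$ has an additive valuation $v_i$, and an item may be a good or a chore for her. \emph{Envy-based} fairness notions compare her bundle with the other bundles, while \emph{share-based} notions compare it with a threshold. The basic threshold is the proportional share $v_i(M)/n$. Indivisibility can put this share out of reach, and there are two standard responses. One allows the agent to add or remove a few items, which gives \emph{proportionality up to $k$ items} (PROP$k$). Offline, $k=1$ suffices~\cite{CFS,AMS}. The other replaces the threshold by the \emph{maximin share} (MMS)~\cite{Budish}.

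In the \emph{online} problem, each item is assigned irrevocably before the next is seen. Song, Tao, Wang, and Zhang~\cite{STWZ} and Seddighin and Seddighin~\cite{SS} proved that no deterministic algorithm beats the trivial MMS ratio $n$ for chores. Neoh and Teh~\cite{NT} ruled out every nontrivial approximation of PROP$k$, for every fixed $k$, for both goods and chores. The adversaries in these proofs react to the algorithm's decisions. This leaves room for randomized algorithms when the adversary is \emph{oblivious}, that is, when the input is fixed in advance.

For goods, uniformly random allocation is $\Theta(1/\log(n/\delta))$-PROP1 with probability $1-\delta$~\cite{Choo}. The best result we know is due to Cohen, Teh, and Wooldridge~\cite{CTW}. They obtain $\Omega(1/\log\log(n/\delta))$-PROP1, and $(1-\eps)$-PROP$k$ for $k=O_\eps(\log\log(n/\delta))$. They also show that the doubly logarithmic loss is necessary for a stronger benchmark, which splits each good among the agents who value it positively. They leave open whether it is necessary for the proportional share.

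\begin{center}
\emph{Must the loss in proportionality caused by online arrivals grow with the number of agents?}
\end{center}

\subsection{Our Contribution}

The answer is no. Let $\nu_i$ be the largest absolute value of an item for agent $i$. Our main result (Theorem~\ref{thm:main}) is an online algorithm that, for $m\le\exp(n^{1/11})$ and values of arbitrary signs, guarantees
\[
|v_i(A_i)-v_i(M)/n|=O(\nu_i)\qquad\text{for all agents $i$}
\]
with probability at least $1-1/n$. Here $A_i$ is the bundle of agent $i$. A single item already forces an error of $(1-1/n)\nu_i$ on its recipient, so knowing the future could only improve the constant. For goods, the output is exactly PROP$k$ for an absolute constant $k$ (Corollary~\ref{cor:propk}). In this range of $m$, this removes both the factor $1-\eps$ and the $\log\log n$ from the guarantee of~\cite{CTW}.

We then ask what is possible with one item.
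\begin{itemize}
\item For goods, every algorithm violates exact PROP1 with probability bounded away from zero (Theorem~\ref{thm:nogoods}).
\item For every $m$, a second algorithm is $(1-\eps)$-PROP1 for goods and $(1+\eps)$-PROP1 for chores with probability $1-\delta$, where $\eps=O((\log^2(n/\delta)/n)^{1/3})$, provided that this is at most $1$ (Theorem~\ref{thm:prop1}). So the optimal high-probability PROP1 factor tends to $1$.
\item For chores, this gives $(2+o(1))$-MMS with high probability, in contrast to the deterministic ratio $n$. Every ratio below $2$ fails with probability at least $1/15$ (Theorem~\ref{thm:nochores}).
\end{itemize}

Neither algorithm knows $m$ or anything about future values. Both results are asymptotic in $n$, and the constant in Theorem~\ref{thm:main} is large. We do not know whether its bound on $m$ can be removed, or whether exact PROP2 is attainable.

\subsection{Our Techniques}

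Each agent runs a private randomized rule that \emph{requests} each item with probability essentially $1/n$ and keeps her requested value close to her share. The difficulty is that each item needs exactly one recipient. We correlate the rules so that an item usually gets one request, while each rule keeps its own distribution. A decoupling inequality shows that sums over agents remain concentrated.

\paragraph{Pressure with Linear Feedback.}
The remaining mismatches between requests and receipts would accumulate. As in~\cite{STWZ}, we keep a \emph{pressure} for each agent and value class, although ours records only these mismatches. We adjust the allocation probabilities linearly in the pressures, in the spirit of the self-balancing walk of Alweiss, Liu, and Sawhney~\cite{ALS}. The subgaussian bounds that such feedback usually gives cannot yield a constant error for all $n$ agents. We use the feedback only to show that the \emph{average} pressure seen by each item is small. Requests and receipts are coupled so that, when this average is small, a large pressure cannot move outward at all.

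\paragraph{Negative Results.}
We use the resetting and escalation ideas of~\cite{STWZ}, but apply them to batches of $\Theta(n)$ items. The adversary then reacts to only a constant number of events, so an oblivious adversary can guess them.

\subsection{Other Related Work}

Additive guarantees have mostly been studied through envy minimization~\cite{BKPP,HPVX} and online discrepancy~\cite{ALS,KRR}. Against an oblivious adversary, these methods give polylogarithmic errors. Rounding an \emph{arbitrary} fractional assignment online to $n$ unrelated machines loses a factor $\Theta(\log\log n/\log\log\log n)$~\cite{LLMV,LX}. Theorem~\ref{thm:main} shows that the uniform assignment behaves differently. For identical costs, online MMS allocation is makespan scheduling, where a deterministic ratio of $1.9201$ is known for many machines~\cite{FW}. Other work supplies advance information, such as total values~\cite{ZBW}, largest values~\cite{NT,DS} or maximin shares~\cite{BEF,CZ}, or lets agents arrive instead of items~\cite{LWW}.

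\section{Preliminaries}

\subsection{Model}

There are $n\ge2$ agents, and the items $M=[m]$ arrive in order. When item $t$ arrives, the algorithm sees $v_1(t),\dots,v_n(t)\in\mathbb R$ and assigns the item to one agent. The input is fixed before any random choice is made. Valuations are additive, and $\nu_i=\max_t|v_i(t)|$. We speak of \emph{goods} if all values are nonnegative, and of \emph{chores} if all are nonpositive. For chores we use the costs $d_i=-v_i$.

\subsection{Fairness Notions}

\begin{definition}[PROP$k$]
An allocation of goods is $\alpha$-PROP$k$ if each agent $i$ has a set $S$ of at most $k$ items with $v_i(A_i\cup S)\ge\alpha v_i(M)/n$. For chores, the condition is $d_i(A_i\setminus S)\le\alpha d_i(M)/n$. We omit $\alpha$ when it is $1$.
\end{definition}

\begin{definition}[MMS for chores]
$\MMS_i$ is the minimum, over partitions of $M$ into $n$ bundles, of the largest $d_i$-cost of a bundle. An allocation is $\alpha$-MMS if $d_i(A_i)\le\alpha\MMS_i$ for all $i$.
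\end{definition}

Since $\MMS_i\ge\max\{d_i(M)/n,\nu_i\}$, an $\alpha$-PROP1 allocation of chores is $(1+\alpha)$-MMS.

\subsection{Coupling Private Rules}

We use \emph{pair rounding}, also called pivotal sampling~\cite{DT,Sri}. Let $q\in[0,1]^n$. While two coordinates are fractional, move them, with their sum fixed, to one of the two ends of the feasible segment. Choose the end at random so that expectations are preserved. If one fractional coordinate remains, round it without bias. The result $\hat q\in\{0,1\}^n$ has $\E\hat q=q$, and its sum is the floor or the ceiling of $\sum_iq_i$.

A \emph{private rule} for agent $i$ makes, for each item, a random \emph{private draw} and then a random \emph{response}. Both have finitely many outcomes, and their distributions depend only on her values so far and her own earlier outcomes. Her \emph{trajectory} is the record of all her outcomes. A \emph{coupled execution} processes each item as follows.
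\begin{enumerate}
\item The agents make their private draws independently.
\item Using the whole history, the algorithm chooses $q\in[0,1]^n$ and distributions $R_i^0,R_i^1$ such that $(1-q_i)R_i^0+q_iR_i^1$ is the response distribution prescribed by the rule of agent $i$.
\item It pair-rounds $q$, and each agent independently draws her response from $R_i^{\hat q_i}$.
\end{enumerate}

The next lemma is a dynamic analogue of Finner's inequality~\cite{Finner}. Its proof resembles the two-coordinate argument of~\cite{CVZ}, but does not need negative correlation.

\begin{lemma}\label{lem:dec}
In a coupled execution on a fixed input, each trajectory has the same law as when its rule runs alone. If $Y_i$ is a real function of the trajectory of agent $i$, then
\[
\E\,e^{\sum_iY_i}\le\prod_i\bigl(\E\,e^{2Y_i}\bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
Given the history before step 3, the response of agent $i$ has its prescribed distribution. This proves the first claim.

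Let $Z_i$ be the expectation of $e^{2Y_i}$ if her rule continues alone from her current partial trajectory. During step 3, until she responds, define instead $Z_i=(1-q_i')\phi_i^0+q_i'\phi_i^1$. Here $q'$ is the partly rounded vector, and $\phi_i^b$ is that expectation when her next response is drawn from $R_i^b$. By step 2, the two definitions agree when the rounding starts.

Reveal the private draws and the responses one agent at a time, and the rounding one move at a time. Each $Z_i$ is then a positive martingale. Each revelation changes at most two of them, and these two are known beforehand. By Cauchy--Schwarz, $\prod_i\sqrt{Z_i}$ is a supermartingale. Comparing its initial and final values proves the inequality.
\end{proof}

In particular, the Chernoff and Hoeffding bounds hold for $\sum_iY_i$ with their exponents halved.

\section{Our Algorithm}

We now prove the main theorem.

\begin{theorem}\label{thm:main}
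There is an absolute constant $C$ with the following property. Fix an input with $m\le\exp(n^{1/11})$ items and arbitrary real values, and let $\exp(-n^{1/11})\le\delta\le1$. With probability at least $1-\delta$, the output of Algorithm~\ref{alg:main} satisfies
\[
\Bigl|v_i(A_i)-\frac{v_i(M)}n\Bigr|\le C\Bigl(1+\frac{\ln(1/\delta)}{\ln n}\Bigr)\nu_i\qquad\text{for all }i.
\]
\end{theorem}

If $m$ is polynomial in $n$, a union bound gives error $O(\nu_i)$ after every arrival simultaneously, with high probability.

\begin{corollary}\label{cor:propk}
There is an absolute constant $k$ such that, for $m\le\exp(n^{1/11})$ goods, the output is PROP$k$ with probability at least $1-1/n$.
\end{corollary}

If $n$ is bounded then so is $m$, and any allocation satisfies both statements. We therefore assume that $n$ is sufficiently large. All implied constants are absolute.

\subsection{The Algorithm and an Overview of the Analysis}

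Set
\[
\eta=n^{-1/10},\quad\beta=\eta^2,\quad\lambda=\beta/3,\quad L=4n,\quad L'=L+\lceil\beta n\rceil,\quad\kappa_0=(1-\beta)L'/n.
\]
Then $3.9\le\kappa_0\le4.1$ and $L/L'\ge7/8$.

\paragraph{Accounts.}
Write each nonzero value as $v_i(t)=\sigma w$, where $\sigma=\pm(9/8)^\ell$ for an integer $\ell$ and $w\in[1,9/8)$. For a zero value take $\sigma=0$ and $w=1$. We say that item $t$ enters the \emph{account} $(i,\sigma)$ with \emph{weight} $w$. Let $W_t$ be the matrix with a row for each account and a column for each agent, whose $i$th column has this weight in this account and zeros elsewhere. Its operator norm is at most $9/8$.

\paragraph{The Request Rule.}
Each account runs the following rule on its own items, which it divides into consecutive \emph{blocks} of length $L$. It keeps two numbers $F$ and $G$, initially zero. When the first item of a block arrives, it computes
\[
\kappa=\kappa_0-F-\operatorname{clip}(\eta G),
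\]
where clip truncates to $[-1/2,1/2]$. The block is \emph{clipped} if $|\eta G|>1/2$. The account rounds $\kappa$ without bias to an adjacent integer $r$ and starts the block with $r$ \emph{tickets}.

Suppose $r'$ tickets remain at position $s\in[L]$ of the block. The account makes a \emph{ticket request}, which spends a ticket, with probability $r'/(L'-s+1)$. It makes a \emph{base request} with probability $\beta/n$. The two events are mutually exclusive, and their indicators are $\tau_s$ and $b_s$. Thus $c_s=\tau_s+b_s$ equals $1$ with probability
\[
h=\frac{r'}{L'-s+1}+\frac\beta n.
\]
At the end of the block, unused tickets are discarded. With $w_s$ the weights in the block and $\omega=\sum_sw_s/L'\in[7/8,9/8]$, the account updates
\begin{align}
F&\leftarrow(1-\omega)F+f,& f&=\omega(r-\kappa)+\sum_s(w_s-1)(\tau_s-r/L'),\label{eq:F}\\
G&\leftarrow(1-\eta\omega)G+g,& g&=\sum_s(\tau_s-r/L')+\sum_sw_s(b_s-\beta/n).\label{eq:G}
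\end{align}
So $F$ collects the frequent but bounded errors and corrects them quickly. The rare errors, from unused tickets and base requests, go to $G$ and are corrected slowly. The accounts of one agent together form her private rule. When that rule runs alone, they are independent.

\paragraph{The Algorithm.}
The \emph{pressure} vector $D$ has one coordinate for each account and starts at zero. Let $e_i$ be the $i$th unit vector and $\one$ the all-ones vector of $\mathbb R^n$.

\begin{algo}[Requests with Pressure Feedback]\label{alg:main}
On the arrival of item $t$:
\begin{enumerate}
\item Let $h_i$ be the request probability of the account that the item enters for agent $i$. Put $H=\sum_ih_i$, $y=W_t^\top D$ and $\bar y=\frac1n\sum_iy_i$.
\item If $|H-1|>\lambda/4$ or $|\bar y|>1/4$, \emph{abort}: assign this item and all later items arbitrarily.
\item Give the item to a random agent $I$, where
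\[
\Pr[I=i]=p_i=h_i-\frac{H-1}n-\frac\lambda n(y_i-\bar y).
\]
\item Given $I$, draw the request indicators $c_i$ independently. If $i=I$, set $c_i=1$ with probability $\min\{1,h_i/p_i\}$. If $i\ne I$, set $c_i=1$ with probability $\max\{0,h_i-p_i\}/(1-p_i)$. Label each request a base request with probability $\beta/(nh_i)$, and a ticket request otherwise.
\item Set $D\leftarrow D+W_t(e_I-c)$, and update the request rules.
\end{enumerate}
\end{algo}

\paragraph{The Analysis.}
We have $\Pr[c_i=1]=\min\{p_i,h_i\}+\max\{0,h_i-p_i\}=h_i$, and $e_I$ has the law of a pair rounding of $p$. For the analysis, let the request rules continue independently after an abort, which corresponds to $q=0$. The run is then a coupled execution, so Lemma~\ref{lem:dec} applies.

A subscript $t$ marks the vectors used for item $t$, and $D_t$ is the pressure after that item. Define the errors of the receipts and of the requests by
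\[
X_T=\sum_{t\le T}W_t(e_{I_t}-\one/n),\qquad B_T=\sum_{t\le T}W_t(c_t-\one/n).
\]
Before an abort, $X_T=B_T+D_T$. Also,
\begin{equation}\label{eq:error}
v_i(A_i)-v_i(M)/n=\sum_\sigma\sigma X_m(i,\sigma).
\end{equation}
Section~\ref{sec:local} bounds $D$ and $B$. Section~\ref{sec:global} shows that an abort is unlikely.

\subsection{Pressure and the Proportionality Error}\label{sec:local}

\begin{lemma}\label{lem:pressure}
Before an abort, $\|D\|_\infty\le13/8$, and $p$ is a probability vector with $|p_i-h_i|\le\beta/n$.
\end{lemma}
\begin{proof}
We use induction. If $\|D\|_\infty\le13/8$, then $|y_i|<2$, so
$|p_i-h_i|\le(\lambda/n)(1/4+2+1/4)\le\beta/n$.
Because of the base requests, $h_i\ge\beta/n$, so $p_i\ge0$. By construction $\sum_ip_i=1$.

Consider the account that the item enters for agent $i$. If its pressure exceeds $1/2$, then $y_i-\bar y>1/4$, so $p_i\le h_i$. In this case $I=i$ implies $c_i=1$, and the pressure cannot increase. If its pressure is below $-1/2$, then $p_i\ge h_i$. In this case $c_i=1$ implies $I=i$, and the pressure cannot decrease. Every change has size at most $9/8$, so the bound $1/2+9/8=13/8$ is preserved.
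\end{proof}

For one account, let $F_j$, $G_j$ and $B^{(j)}$ be the values of $F$, $G$ and its coordinate of $B$ at the start of block $j$.

\begin{lemma}\label{lem:rule}
Every account has the following properties.
\begin{enumerate}
\item[(a)] Always $|F_j|\le3$, $0\le r\le8$ and $\beta/n\le h\le9/(\beta n)$.
\item[(b)] If no earlier block was clipped, then $B^{(j)}=F_j+G_j$.
\item[(c)] $\E F_j=\E G_j=0$ and $\E\,n^{|G_j|/160}=O(1)$. In particular, block $j$ is clipped with probability $e^{-\Omega(1/\eta)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $|F|\le3$, then $\kappa\in[0.4,7.6]$, so $0\le r\le8$. Hence $|f|\le9/8+r/8\le17/8$, and the new $|F|$ is at most $3/8+17/8<3$. The bound on $h$ follows from $L'-s+1>\beta n$.

(b) By the definition of $\kappa_0$,
\begin{equation}\label{eq:split}
c_s-1/n=(\tau_s-r/L')+(b_s-\beta/n)+(r-\kappa_0)/L'.
\end{equation}
In an unclipped block, $r-\kappa_0=(r-\kappa)-F-\eta G$. Multiplying \eqref{eq:split} by $w_s$ and summing gives $f+g-\omega F-\eta\omega G$, which is the change in $F+G$.

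(c) Condition on the earlier blocks. Given $r$, the ticket requests are distributed as the intersection of $[L]$ with a uniform $r$-subset of $[L']$. The $b_s$ are independent of one another and have mean $\beta/n$. So $f$ and $g$ have conditional mean zero, and $\E F_j=\E G_j=0$.

Let $\theta=(\ln n)/160$, so that $\beta e^{16\theta}=\eta$. The first sum in $g$ equals $\E[u\mid r]-u$, where $u\in\{0,\dots,8\}$ is the number of unused tickets and $\E[u\mid r]\le8\beta$. Its moment generating function at $\pm2\theta$ is at most
$e^{16\theta\beta}(1+8\beta e^{16\theta})=e^{O(\eta)}$.
For the second sum the corresponding bound is
$e^{O(\theta\beta)}(1+\beta e^{3\theta}/n)^L=e^{O(\eta)}$.
Cauchy--Schwarz gives $\E e^{\pm\theta g}\le e^{O(\eta)}$. By Jensen's inequality, $\E e^{\pm\rho\theta g}\le e^{O(\rho\eta)}$ for $\rho\in[0,1]$.

By \eqref{eq:G}, $G_j=\sum_{l<j}\rho_{lj}g_l$ with deterministic coefficients $0\le\rho_{lj}\le(1-\eta/2)^{j-1-l}$. They sum to at most $2/\eta$. Conditioning block by block gives $\E e^{\pm\theta G_j}=O(1)$. Markov's inequality gives the last claim.
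\end{proof}

Call a run \emph{regular} if it does not abort and no block is clipped. The next lemma is proved in Section~\ref{sec:global}.

\begin{lemma}\label{lem:regular}
The run is regular with probability at least $1-mn\,e^{-\Omega(n^{1/10})}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an agent $i$. For an account $(i,\sigma)$ whose last block is $j$, let $Z_\sigma=|G_j|+2b$, where $b$ counts the base requests in that block. A block has at most $8$ ticket requests. So on a regular run, Lemmas~\ref{lem:pressure} and~\ref{lem:rule} give
\[
|X_m(i,\sigma)|\le3+|G_j|+\tfrac98(8+b)+2\le14+Z_\sigma.
\]
We have $\E\,n^{b/80}\le(1+\beta n^{1/80}/n)^L=O(1)$. By Lemma~\ref{lem:rule}(c) and Cauchy--Schwarz, $\E\,n^{Z_\sigma/320}=O(1)$.

Fix $u>0$. Then $\sum_{|\sigma|\le u}|\sigma|\le18u$. Apply Jensen's inequality with weights $|\sigma|/(18u)$, placing any remaining weight on $0$, and then Markov's inequality. For every $z\ge0$, this gives
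\begin{equation}\label{eq:tail}
\Pr\Bigl[\text{regular, and }\sum_{|\sigma|\le u}|\sigma|\,|X_m(i,\sigma)|>18u(14+z)\Bigr]=O(n^{-z/320}).
\end{equation}
Take $u=\nu_i$; agents with $\nu_i=0$ need no argument. Let $z$ be a sufficiently large constant times $1+\ln(1/\delta)/\ln n$, so that the right side is at most $\delta/(2n)$. In the stated range of $m$ and $\delta$, Lemma~\ref{lem:regular} bounds the probability of an irregular run by $\delta/2$. A union bound and \eqref{eq:error} finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:propk}]
Let $C'=18(14+960)$. For each agent with $\nu_i>0$, apply \eqref{eq:tail} with $z=960$, both for $u=\nu_i$ and for $u=\nu_i/(2C')$. Call an account \emph{large} if $\sigma>\nu_i/(2C')$. With probability at least $1-1/n$, each agent falls short of her share by at most $C'\nu_i$ overall, and by at most $\nu_i/2$ on the accounts that are not large.

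She has $O(1)$ large accounts. From each of them, add $2C'^2$ goods that she does not own, or all such goods if there are fewer. If some account supplies $2C'^2$ goods, they are worth at least $C'\nu_i$, and she reaches her share. Otherwise she now holds every good of her large accounts, including her most valuable good. On these accounts she exceeds her share by at least $(1-1/n)\nu_i\ge\nu_i/2$, which covers the remaining shortfall.
\end{proof}

\subsection{Analysis of the Average Pressure}\label{sec:global}

We first bound linear statistics of one account's requests by the squares of their coefficients, with no dependence on the number of items.

\begin{lemma}\label{lem:linear}
Fix an account, and let
\[
S=\sum_j\alpha_jB^{(j)}+\sum_s\gamma_s(c_s-1/n),
\]
where $j$ ranges over its blocks and $s$ over all its items. Suppose the coefficients are deterministic and at most $\eta$ in absolute value. There is a function $S^*$ of the account's trajectory, equal to $S$ if no block is clipped, such that
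\[
\E\,e^{\pm S^*}\le\exp\Bigl(O(\eta^{-2})\bigl(\|\alpha\|_2^2+\|\gamma\|_2^2/n\bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dec}, we may let the rule run alone. Put $\bar\gamma_j=\sum_{s\text{ in block }j}\gamma_s/L'$. Then $\|\bar\gamma\|_\infty\le\eta$ and $\|\bar\gamma\|_2^2\le\|\gamma\|_2^2/n$. If no block is clipped, then by \eqref{eq:split} and Lemma~\ref{lem:rule}(b), $S$ equals
\[
S^*=\sum_j\Bigl[\sum_{s\text{ in block }j}\gamma_s\Bigl(\tau_s-\frac{r_j}{L'}+b_s-\frac\beta n\Bigr)+\bar\gamma_j(r_j-\kappa_j)+(\alpha_j-\bar\gamma_j)F_j+(\alpha_j-\eta\bar\gamma_j)G_j\Bigr].
\]

Unroll \eqref{eq:F} and \eqref{eq:G}. The coefficients of $f_l$ in $F_j$ and of $g_l$ in $G_j$ are deterministic and have absolute value at most $(1-\eta/2)^{j-1-l}$. So the terms involving $F_j$ and $G_j$ add up to $\sum_l(\varphi_lf_l+\psi_lg_l)$, where $\varphi$ and $\psi$ are deterministic. Young's convolution inequality gives
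\[
\|\varphi\|_d,\ \|\psi\|_d\le(2/\eta)(\|\alpha\|_d+\|\bar\gamma\|_d)\qquad\text{for }d=2,\infty.
\]
Thus $S^*$ is a sum, over blocks, of variables of the form
\[
Y=x_0(r-\kappa)+\sum_sx_s(\tau_s-r/L')+\sum_sx_s'(b_s-\beta/n),
\]
with deterministic coefficients of size $O(1)$. The quantities $V=x_0^2+\sum_s(x_s^2+x_s'^2)/n$ sum over the blocks to $O(\eta^{-2})(\|\alpha\|_2^2+\|\gamma\|_2^2/n)$.

Condition on the earlier blocks. The first two parts of $Y$ are bounded and have mean zero. Their second moments are $O(V)$; for the second part, use $(\sum_sx_s\tau_s)^2\le8\sum_sx_s^2\tau_s$. The third part is a sum of independent bounded terms with mean zero and total variance $O(V)$. For bounded $z$ we have $e^z\le1+z+O(z^2)$. H\"older's inequality, applied to the three parts, therefore gives $\E e^{\pm Y}\le e^{O(V)}$. Multiplying these conditional bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
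There are at most $mn$ blocks, so Lemma~\ref{lem:rule}(c) handles clipping. Fix an item $T+1$. We bound by $e^{-\Omega(1/\eta)}$ the probability that no block is clipped and the algorithm aborts at this item.

\emph{The test on $H$.} Each $h_i$ is a function of the trajectory of agent $i$, with range of length at most $9/(\beta n)$. For the block $j$ that contains the item,
\[
\E h_i=\frac{\E r}{L'}+\frac\beta n=\frac1n-\frac{\E\operatorname{clip}(\eta G_j)}{L'}.
\]
By Lemma~\ref{lem:rule}(c) and Cauchy--Schwarz,
\[
|\E\operatorname{clip}(\eta G_j)|=|\E[\operatorname{clip}(\eta G_j)-\eta G_j]|\le e^{-\Omega(1/\eta)}.
\]
So $|\E H-1|\le\lambda/8$. By Lemma~\ref{lem:dec} and Hoeffding's bound,
\[
\Pr[|H-1|>\lambda/4]\le2e^{-\Omega(\lambda^2\beta^2n)}=e^{-\Omega(n^{1/5})}.
\]

\emph{An identity for $\bar y$.} At item $T+1$ we have $\bar y=\xi_T\cdot D_T$, where $\xi_T=W_{T+1}\one/n$ and $\|\xi_T\|_2^2\le2/n$. Let $P$ be the orthogonal projection of $\mathbb R^n$ onto $\one^\perp$. For $t=T,\dots,1$, define
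\[
a_t=PW_t^\top\xi_t,\qquad\xi_{t-1}=\xi_t-\frac\lambda nW_ta_t.
\]
These vectors are deterministic because the input is fixed. Since $\xi_t\cdot W_ta_t=\|a_t\|_2^2$, we have $\|\xi_{t-1}\|_2^2\le\|\xi_t\|_2^2-(\lambda/n)\|a_t\|_2^2$. Hence
\begin{equation}\label{eq:energy}
\sum_t\|a_t\|_2^2\le2/\lambda,\qquad\|a_t\|_2\le2/\sqrt n.
\end{equation}

Suppose there is no abort among the first $T$ items. We have $X_t-X_{t-1}=W_tPe_{I_t}$ and $X_{t-1}=B_{t-1}+D_{t-1}$. As $a_t\perp\one$, we also have $a_t\cdot p_t=a_t\cdot h_t-(\lambda/n)a_t\cdot y_t$. Therefore
\begin{align*}
\xi_t\cdot X_t-\xi_{t-1}\cdot X_{t-1}&=a_t\cdot e_{I_t}+\frac\lambda na_t\cdot(y_t+W_t^\top B_{t-1})\\
&=a_t\cdot(e_{I_t}-p_t)+a_t\cdot h_t+\frac\lambda na_t\cdot W_t^\top B_{t-1}.
\end{align*}
Summing over $t$ gives $\bar y=S_1+S_2+S_3$, where
\begin{gather*}
S_1=\sum_ta_t\cdot(e_{I_t}-p_t),\qquad S_2=\sum_ta_t\cdot(h_t-c_t),\\
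S_3=\sum_ta_t\cdot(c_t-\one/n)+\frac\lambda n\sum_ta_t\cdot W_t^\top B_{t-1}-\xi_T\cdot B_T.
\end{gather*}

\emph{Bounding $S_1$ and $S_2$.} Stop the sum $S_1$ at an abort. It is then a martingale. Its increments are $O(n^{-1/2})$, and their conditional variances are $O(\|a_t\|_2^2/(\beta n))$ because $p_i\le10/(\beta n)$. By \eqref{eq:energy},
\[
\E\,e^{\pm S_1/\eta}\le\exp\bigl(O(1/(\eta^2\beta\lambda n))\bigr)=O(1).
\]
The contribution of agent $i$ to $S_2$ is a martingale determined by her trajectory. Its increments are $O(n^{-1/2})$, with conditional variances $O(a_{t,i}^2/(\beta n))$. Lemma~\ref{lem:dec} therefore gives the same bound for $S_2$.

\emph{Bounding $S_3$.} Write each coordinate of $B_{t-1}$ or $B_T$ that occurs in $S_3$ as $B^{(j)}$ plus a partial sum of the terms $w_s(c_s-1/n)$ in a block $j$. Each account's contribution then has the form in Lemma~\ref{lem:linear}.

Let $U_j$ be the sum of the absolute coefficients of the $B$-terms assigned to block $j$. Then $|\alpha_j|\le U_j$. Each $\gamma_s$ in the block differs from the corresponding entry of $a_t$ by at most $2U_j$. Apply Cauchy--Schwarz within each block and sum over all blocks of all accounts:
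\[
\sum U_j^2\le O(\lambda^2/n)\sum_t\|a_t\|_2^2+2\|\xi_T\|_2^2=O(1/n).
\]
Thus all coefficients are $O(n^{-1/2})$, and the sum of $\|\alpha\|_2^2+\|\gamma\|_2^2/n$ over the accounts is $O(1/(\lambda n))$.

After multiplication by $2/\eta$, the coefficients are still at most $\eta$. Apply Lemma~\ref{lem:linear} to each account, independence across the accounts of one agent, and Lemma~\ref{lem:dec} across agents. We obtain a variable $S_3^*$, equal to $S_3$ when no block is clipped, with
\[
\E\,e^{\pm S_3^*/\eta}\le\exp\bigl(O(1/(\eta^4\lambda n))\bigr)=O(1).
\]

By Markov's inequality, each of $|S_1|$, $|S_2|$ and $|S_3^*|$ exceeds $1/12$ with probability $O(e^{-1/(12\eta)})$. This bounds the probability of failing the test on $\bar y$. A union bound over the items completes the proof.
\end{proof}

\section{Negative Results}

This section shows that neither exact PROP1 for goods nor an MMS ratio below $2$ for chores is attainable with high probability.

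\begin{theorem}\label{thm:nogoods}
There is an absolute constant $c>0$ such that, for every $n\ge2$, every randomized online algorithm violates PROP1 with probability at least $c$ on some input with $O(n)$ goods.
\end{theorem}

\begin{theorem}\label{thm:nochores}
For $n\ge4$ and $\eps\in(0,1)$, every randomized online algorithm violates $(2-\eps)$-MMS with probability at least $1/15$ on some input with at most $5n/2$ chores.
\end{theorem}

In each proof we give an adaptive adversary that defeats every deterministic algorithm and can generate at most $R$ different inputs. For every outcome of its coins, a randomized algorithm fails on one of these inputs. Hence it fails on some fixed one with probability at least $1/R$. Items are released in consecutive \emph{windows}.

\subsection{Proof of Theorem~\ref{thm:nogoods}}

Agents $2,\dots,n$ have identical valuations. They value each good of a window at $V=n(Q+1)$, where $Q$ is their total value for the earlier windows. The window is released in batches of $\lfloor(n+1)/3\rfloor\ge n/4$ goods. Agent $1$ values each good of its $s$th batch at $16^s$. After each batch, the adversary acts as follows.
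\begin{itemize}
\item If agent $1$ has at least three goods of the window, it extends the window to $n+1$ goods, with the added goods worth $0$ to her, and stops. Some other agent gets nothing from this window. PROP1 fails for that agent, since $Q+V<((n+1)V+Q)/n$.
\item Otherwise, if agent $1$ got nothing from the last batch, the window ends.
\end{itemize}
One of these cases occurs by the third batch. The adversary stops after $2^{12}$ windows have ended.

Suppose window $\ell$ ends with batch $s_\ell$, and put $\Lambda=\sum_\ell16^{s_\ell}\ge2^{16}$. Agent $1$ has value at most $\sum_\ell2\cdot16^{s_\ell-1}=\Lambda/8$. One more good adds at most $2^{12}\le\Lambda/16$. Her share is at least $\Lambda/4$, so PROP1 fails. There are at most $3\cdot2^{12}$ batches and three possible reactions to each, so $R$ is an absolute constant.\qed

\subsection{Proof of Theorem~\ref{thm:nochores}}

Let $b=\lfloor n/4\rfloor$ and $\Lambda=4n/\eps$. Each chore of window $\ell$ costs $\Lambda^\ell$ to agents $2,\dots,n$. The costs below are those of agent $1$.
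\begin{enumerate}
\item Window $1$ has up to $n$ chores, in at most $7$ batches of size at most $b$. Each chore of batch $s$ costs $\Lambda^s$. End the window after the first batch from which she gets a chore, and call its cost $u$. If she gets none of the $n$ chores, stop.
\item Window $2$ starts with $2b$ chores of cost $u/2$. If she gets none of them, complete the window with $n-2b$ chores of cost $u$, and stop.
\item Otherwise release window $3$, with $n$ chores of cost $u/2$, and stop.
\end{enumerate}
There are at most $1+2\cdot7=15$ inputs, and the last window always has $n$ chores.

If agent $1$ gets nothing from the last window $\ell$, another agent gets two of its chores. That agent's cost is at least $2\Lambda^\ell$, and her MMS is at most $(1+2n/\Lambda)\Lambda^\ell$.

Otherwise agent $1$ has cost at least $2u$. The batches of window $1$ before its last one cost her at most $nu/\Lambda$ in total. The remaining chores fit into $n$ bundles of cost at most $u$. Indeed, case 2 needs at most $b+b+(n-2b)$ bundles, and case 3 needs at most $b+b+\lceil n/2\rceil$. So $\MMS_1\le(1+n/\Lambda)u$.

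In either case some agent has ratio at least $2/(1+2n/\Lambda)>2-\eps$.\qed

\section{Optimize the Ratio in the One-Item Case}

A multiplicative slack lets us replace the feedback by a small surplus or shortage of requests. This reduces the allowance to one item and removes the bound on $m$.

\begin{theorem}\label{thm:prop1}
For every $\eps\in(0,1]$, Algorithm~\ref{alg:bins} has parameters, depending only on $n$ and $\eps$, for which it is $(1-\eps)$-PROP1 on every input of goods with probability at least
\[
1-O(n^3)\exp\bigl(-\Omega(\sqrt{\eps^3n})\bigr).
\]
With other such parameters it is $(1+\eps)$-PROP1, and hence $(2+\eps)$-MMS, on every input of chores, with the same probability bound.
\end{theorem}

Each agent simulates a randomized form of Graham's list scheduling~\cite{Graham} on her own values.

\begin{algo}[Private Bins]\label{alg:bins}
The parameters are integers $2\le K\le N$. Each agent has $N$ bins and chooses one uniformly at random as her \emph{own}. A bin's load is the total value, or cost, of its contents to her. For each item:
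\begin{enumerate}
\item An agent's \emph{candidates} are her $K$ lightest bins, with ties broken by index. She \emph{volunteers} if her own bin is a candidate.
\item Pair-round the vector that is $1/K$ on volunteers and $0$ elsewhere. Agents rounded to $1$ are \emph{selected}. Give the item to a selected agent if there is one, and to any agent otherwise.
\item Each selected agent puts a copy of the item in her own bin. Every other agent puts a copy in a uniformly random candidate other than her own bin.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:prop1}]
We may assume that $\eps^3n$ exceeds a large constant, since otherwise the claim is empty.

The algorithm is a coupled execution of the rules ``put each item in a uniformly random candidate.'' Under such a rule, the contents of the bins are independent of the choice of the own bin. So each agent volunteers for a given item with probability $K/N$, and the number $U$ of volunteers has mean $\mu=nK/N$. By Lemma~\ref{lem:dec}, for $\gamma\in[0,1]$,
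\begin{equation}\label{eq:vol}
\Pr[U<(1-\gamma)\mu]\le e^{-\gamma^2\mu/4},\qquad\Pr[U>(1+\gamma)\mu]\le e^{-\gamma^2\mu/6}.
\end{equation}

Call a chore \emph{exceptional} if $U<K$, and a good exceptional if $U>K$. Every other chore has at least one selected agent, and every other good has at most one. Let $O_i$ be the final contents of agent $i$'s own bin. Apart from exceptional items, $A_i\subseteq O_i$ for chores and $A_i\supseteq O_i$ for goods.

Suppose each item is exceptional with probability at most $\pi$, and let $\gamma\ge1/n$. By Markov's inequality and a union bound, with probability at least $1-n^3\pi$ the exceptional items have total absolute value at most $\gamma|v_i(M)|/n$ for every agent $i$.

\emph{Chores.} Take $K=\lfloor\eps n/5\rfloor$, $N=n-K$ and $\gamma=K/n$. Then $K=(1-\gamma)\mu$, so \eqref{eq:vol} gives $\pi=e^{-\Omega(\eps^3n)}$. Just before the own bin got its last chore, at least $N-K+1$ bins, including itself, were at least as heavy. Without that chore, $O_i$ therefore costs at most $d_i(M)/(n-2K)\le(1+4\gamma)d_i(M)/n$. Adding the exceptional chores gives the factor $1+5\gamma\le1+\eps$.

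\emph{Goods.} Take $Q=\lfloor\eps n/3\rfloor$, $N=n+Q$, $K=\lceil n/\sqrt Q\rceil$ and $\gamma=Q/n$. Then $K=(1+\gamma)\mu$, so \eqref{eq:vol} gives $\pi=e^{-\Omega(\sqrt{\eps^3n})}$. Fix an agent with $v_i(M)>0$, and put $\theta=v_i(M)/(n+2Q)$. Let $\mathcal E$ be the event that $v_i(O_i\cup\{g\})<\theta$ for every good $g$. We show that
\begin{equation}\label{eq:bin}
\Pr[\mathcal E]\le e^{1-(Q-1)/(2K)}=e^{-\Omega(\sqrt{\eps^3n})}.
\end{equation}

If some good is worth at least $\theta$, then $\mathcal E$ is impossible. Otherwise, let $s$ be the first index with $v_i([s])\ge N\theta$. The goods after $s$ are worth more than $(Q-1)\theta$ in total.

On $\mathcal E$, the agent volunteers for every good $t>s$. Suppose she does not. Just before $t$, her own load is at least the $K$th smallest load, and the $K$th smallest load never decreases. Every other nonempty bin was a candidate when it got its latest good $g$. Its load is therefore at most $v_i(O_i)+v_i(g)=v_i(O_i\cup\{g\})<\theta$. All $N$ loads are then below $\theta$, which contradicts the choice of $s$.

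For $t\ge s$, let $Y_t$ be the indicator that she volunteers for all of $s+1,\dots,t$, multiplied by $\exp(-v_i(O_i\cap\{s+1,\dots,t\})/\theta)$. A volunteer's own bin gets the good with probability $1/K$, and $1-e^{-x}\ge x/2$ on $[0,1]$. Hence
\[
\E Y_t\le e^{-v_i(t)/(2K\theta)}\,\E Y_{t-1}.
\]
It follows that $\E Y_m\le e^{-(Q-1)/(2K)}$. On $\mathcal E$ we have $Y_m\ge1/e$, which proves \eqref{eq:bin}.

Take a union bound over the agents and subtract the exceptional goods. With the claimed probability, each agent $i$ has a good $g$ such that
\[
v_i(A_i\cup\{g\})\ge\Bigl(\frac1{1+2\gamma}-\gamma\Bigr)\frac{v_i(M)}n\ge(1-\eps)\frac{v_i(M)}n.\qedhere
\]
\end{proof}

\end{document}
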